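\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Def}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{The Exact Minimax Constant for Estimating the Volume\\ of a Set with Smooth Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a two-sided rolling condition with known radius, the volume of a set can be estimated from $n$ uniform points at the minimax rate $n^{-(d+3)/(2d+2)}$. We determine the exact asymptotic constant for squared error. It is an integral over the boundary of a function of the curvature. When only the outer ball is required, this function has a closed form, and a simple estimator without sample splitting attains the constant. For convex bodies the global constant is explicit. We also attain the rate with no inner ball and no knowledge of the radius.
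\end{abstract}

\section{Introduction}

A sample $\cX_n=\{X_1,\dots,X_n\}$ is drawn from the uniform distribution on an unknown compact set $S\subset\R^d$, $d\ge2$, whose Lebesgue measure $\mu(S)$ is to be estimated. For a class of sets $\cF$, put
\[
R_n(\cF)=\inf_\varphi\sup_{S\in\cF}\E_S\big(\varphi(\cX_n)-\mu(S)\big)^2,\qquad k=d-1,\qquad \tau=\frac{d+3}{d+1}.
\]
Arias-Castro, Pateiro-L\'opez and Rodr\'iguez-Casal \cite{APR} assume that a ball of known radius rolls on both sides of $\partial S$. They prove that the minimax rate in absolute error is $n^{-\tau/2}$, with bounds that differ by an unspecified factor. Our aim is the exact behavior of $R_n$. We allow the inner and outer radii to differ.

\begin{Def}
For $0<\rho<\infty$ and $0<r\le\infty$, let $\cS_{\rho,r}$ be the class of nonempty compact sets $S$ such that every $p\in\partial S$ has a unit vector $\nu(p)$ with
\begin{equation}\label{roll}
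\langle z-p,\nu(p)\rangle\le\frac{|z-p|^2}{2r}\quad(z\in S),\qquad
\langle z-p,\nu(p)\rangle\ge-\frac{|z-p|^2}{2\rho}\quad(z\notin S).
\end{equation}
A set is \emph{smooth} if it belongs to one of these classes.
\end{Def}

\begin{Def}
The hull $C_\alpha(X)$ is the complement of the union of the open balls of radius $\alpha$ that miss $X$, and $C_\infty(X)$ is the closed convex hull. A set is \emph{$\alpha$-convex} if it equals its hull. We write $\cS_{0,r}$ for the class of all compact $r$-convex sets of positive volume.
\end{Def}

The upper bound of \cite{APR} concerns $\cS_{r,r}$, and the lower bound concerns $\cS_{r,\infty}$. We use the following standard facts for $\rho>0$; see \cite{Wal}. A member of $\cS_{\rho,r}$ is $r$-convex and is a union of closed balls of radius $\rho$. Its boundary is a $C^{1,1}$ hypersurface, whose second fundamental form $\II$ (positive for a ball) exists almost everywhere and satisfies $-I/r\le\II\le I/\rho$. The class is closed under Hausdorff limits. Finally, a smooth $r$-convex set lies in $\cS_{\rho,r}$ for all small $\rho$.

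We write $\cF(\delta)$ for the members of $\cF$ of diameter at most $\delta$, and $\cF(S_0,\eta)$ for those within Hausdorff distance $\eta$ of $S_0$. The unit ball of $\R^j$ has volume $\omega_j$.

\subsection{The minimax constant}

The constant comes from a flat experiment that involves neither $n$ nor $S$.

\begin{Def}
Let $D\subset\R^k$ be an open parallelepiped and let $A,B$ be positive definite. Let $\cG(D;A,B)$ be the set of $C^{1,1}$ functions $g$ on $\R^k$ that vanish outside $D$ and satisfy $-B\le\nabla^2g\le A$ almost everywhere. Let $Q_g$ be the law of a Poisson process of unit intensity on $\{(x,y):x\in D,\ y\le g(x)\}$. For a family $\cG$ of such functions, set
\[
U(\cG)=\inf\Big\{\sup_{g\in\cG}\Var_gT:\ \E_gT=\textstyle\int g\text{ for all }g\in\cG\Big\},\qquad
\gamma(A,B)=\sup_D\frac{U(\cG(D;A,B))}{|D|}.
\]
For semidefinite $A,B$, let $\gamma(A,B)=\lim_{\eps\downarrow0}\gamma(A+\eps I,B+\eps I)$. Let $\gamma(A,\infty)=\lim_{b\to\infty}\gamma(A,bI)$.
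\end{Def}

For a smooth $S\in\cS_{\rho,r}$ define
\[
\Sigma_{\rho,r}(S)=\mu(S)^\tau\int_{\partial S}\gamma\big(\II+I/r,\ I/\rho-\II\big),
\]
where the second argument is $\infty$ if $\rho=0$. Define also
\[
c_d=\frac12\Big(\frac{d+1}{\omega_{d-1}}\Big)^{2/(d+1)}\frac{(d^2+d+2)(d^2+1)}{(d+3)\,(d+1)!}\,\Gamma\Big(\frac{d^2+1}{d+1}\Big).
\]
Thus $c_2=(2/3)^{1/3}\Gamma(5/3)$ and $c_3=35/48$.

\begin{thm}\label{thm:local}
Let $0\le\rho<\infty$ and $0<r\le\infty$, and let $S_0\in\cS_{\rho,r}$ be smooth. Then
\[
\lim_{\eta\to0}\liminf_{n\to\infty}n^\tau R_n\big(\cS_{\rho,r}(S_0,\eta)\big)
=\lim_{\eta\to0}\limsup_{n\to\infty}n^\tau R_n\big(\cS_{\rho,r}(S_0,\eta)\big)=\Sigma_{\rho,r}(S_0).
\]
Moreover, for positive definite $A$ and $B$,
\begin{equation}\label{closed}
0<\gamma(A,B)\le\gamma(A,\infty)=c_d(\det A)^{1/(d+1)}.
\end{equation}
\end{thm}

In particular, if $\kappa_1,\dots,\kappa_k$ are the principal curvatures, the constant for $r$-convex sets is
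\[
\Sigma_{0,r}(S)=c_d\,\mu(S)^\tau\int_{\partial S}\prod_{i=1}^{k}\Big(\kappa_i+\frac1r\Big)^{1/(d+1)}.
\]
The risk over a whole class follows. Part (a) below covers both classes of \cite{APR}.

\begin{thm}\label{thm:global}
(a) Let $\rho>0$ and $0<r\le\infty$. For all but countably many $\delta>2\rho$,
\[
\lim_{n\to\infty}n^\tau R_n\big(\cS_{\rho,r}(\delta)\big)=\sup_{S\in\cS_{\rho,r}(\delta)}\Sigma_{\rho,r}(S)\in(0,\infty).
\]
(b) For convex bodies and every $\delta>0$,
\[
\lim_{n\to\infty}n^\tau R_n\big(\cS_{0,\infty}(\delta)\big)=d\,c_d\,\omega_d^{2+2/(d+1)}(\delta/2)^{2d}.
\]
The lower and upper limits of $n^\tau R_n(\cS_{\rho,\infty}(\delta))$ both tend to this value as $\rho\to0$.
\end{thm}

\subsection{The estimators}

Let $N$ be the number of indices $i$ with $X_i\notin C_\alpha(\cX_n\setminus\{X_i\})$, and put
\[
\hat V_\alpha=\frac{n+1}{n+1-N}\,\mu\big(C_\alpha(\cX_n)\big).
\]
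For $\alpha=\infty$ this is the estimator of Baldin and Rei\ss\ \cite{BR}. For finite $\alpha$ it is a leave-one-out form of the estimator of Baldin \cite{Bal}. It attains the explicit constants above.

\begin{thm}\label{thm:hull}
(a) If $S_0\in\cS_{\rho,r}$ with $\rho>0$, and $0<\alpha<r$, then
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\ n^\tau\!\!\sup_{S\in\cS_{0,\alpha}(S_0,\eta)}\!\!\E_S\big(\hat V_\alpha-\mu(S)\big)^2\le\Sigma_{0,\alpha}(S_0).
\]
(b) Uniformly over all convex bodies $S$,
\[
\E_S\big(\hat V_\infty/\mu(S)-1\big)^2\le(1+o(1))\,d\,c_d\,\omega_d^{2/(d+1)}n^{-\tau}.
\]
\end{thm}

For the rate alone, neither the inner ball nor the value of $r$ is needed. Let $V_\alpha$ be the sample-splitting estimator of \cite{APR}. That is, $V_\alpha=\mu(\hat S)/\max(1-\hat p,1/2)$, where $\hat S$ is the hull $C_\alpha$ of the first $\lfloor n/2\rfloor$ points and $\hat p$ is the fraction of the other points that fall outside $\hat S$. Let $t_i=2^{(2d+3)i}n^{-\tau/2}$ and $W_n=V_{2^{-n}}$. For $i=n-1,\dots,0$, let $W_i$ be the point of $[W_{i+1}-t_i,W_{i+1}+t_i]$ nearest to $V_{2^{-i}}$.

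\begin{thm}\label{thm:adapt}
For all $r,\delta,v>0$ there is $C=C(d,r,\delta,v)$ such that
\[
\E_S\big(W_0-\mu(S)\big)^2\le Cn^{-\tau}
\]
for all $n\ge2$ and all $S\in\cS_{0,r}(\delta)$ with $\mu(S)\ge v$.
\end{thm}

By the Cauchy--Schwarz inequality, this gives the upper bound of \cite{APR} for every $r$-convex set of positive volume, with an estimator that has no unknown parameter.

\subsection{Related work}

Gayraud \cite{Gay} obtained the rate $n^{-\tau/2}$ for convex supports. In a Poisson model with known intensity, Baldin and Rei\ss\ \cite{BR} found the unbiased estimator of minimum variance for convex bodies, and they compared $\hat V_\infty$ with it. Their lower bound over all estimators gives the order only. Rei\ss\ and Selk \cite{RS} prove related results for boundary functions. Baldin \cite{Bal} considers classes closed under intersection, including $r$-convex sets, and studies adaptation to $r$ numerically. Last and Molchanov \cite{LM} develop variance identities and normal approximation for general hull estimators. Chatterjee, Diaconis and Holmes \cite{CDH} give dimension-explicit bounds for leave-one-out estimators. We know of no earlier exact minimax constant for this problem, even for convex bodies. Note that $\cS_{\rho,r}$ is not closed under intersection when $\rho>0$, so the completeness argument of \cite{BR} does not apply to it.

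Several of our tools have precedents. Lemma~\ref{lem:finite} is in the spirit of Barankin \cite{Bar}. Lemma~\ref{lem:compound} is related to the information bounds of Zhang \cite{Zha} and the duality of Polyanskiy and Wu \cite{PW}. Lemma~\ref{lem:caps} combines the completeness argument of \cite{BR} with the identities of \cite{LM}, in the parabolic scaling familiar from \cite{SY}. Lemma~\ref{lem:identity} follows the method of Efron \cite{Efr} and Buchta \cite{Buc}. The construction of $W_0$ is a variant of Lepski's method \cite{Lep}.

\subsection{Content}

Section~\ref{sec:lower} contains the lower bound. Section~\ref{sec:upper} contains the upper bounds and completes the proofs. Section~\ref{sec:disc} lists what remains open, and four auxiliary results are proved in the Appendix. Throughout we allow randomized estimators, since averaging over the randomization cannot increase the squared error.

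\section{Minimax lower bound}\label{sec:lower}

The boundary consists of about $n^{k/(d+1)}$ small cells. Over these cells the biases add up linearly, while the fluctuations grow like a square root. A good estimator must therefore be nearly unbiased in each cell. Lemma~\ref{lem:compound} makes this precise.

\subsection{The flat experiment}

The function $\gamma$ is nondecreasing in each argument. If $P$ is invertible and $s^{d+1}=|\det P|$, the map $(x,y)\mapsto(sP^{-1}x,s^2y)$ preserves volume and turns $\nabla^2g$ into $P^\top\nabla^2g\,P$. Hence
\begin{equation}\label{scale}
\gamma(P^\top AP,P^\top BP)=|\det P|^{2/(d+1)}\gamma(A,B),\qquad\gamma(tA,tB)=t^{k/(d+1)}\gamma(A,B).
\end{equation}
So on positive definite pairs, $\gamma$ is either identically infinite or finite and continuous. It is positive. Indeed, if $g\le0$ is a nonzero member of $\cG(D;A,B)$ and $T$ is unbiased, then $(\int g)^2\le\Var_0(T)\,\E_0(dQ_g/dQ_0)^2$.

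If all members of a family are bounded by $H$, the points below level $-H$ carry no information and can be discarded. Let $Q$ be the law of a unit Poisson process on $D\times[-H,H]$. Then $dQ_g/dQ$ is a constant times the indicator of the event $E_g$ that no point lies above the graph of $g$.

\begin{lem}\label{lem:finite}
$U(\cG(D;A,B))$ is the supremum of $U(F)$ over the finite subfamilies $F$.
\end{lem}

The proof is in the Appendix.

\begin{lem}\label{lem:compound}
Fix finite families $F_1,\dots,F_J$. Suppose that we observe independent processes $\xi_{ji}$ with laws $Q_{g_{ji}}$, for $j\le J$ and $i\le m_j$, where the $g_{ji}\in F_j$ are unknown. Suppose that $m_j/m\to w_j\in(0,\infty)$ as $m\to\infty$, and let $\Theta=\sum_{j,i}\int g_{ji}$. Then
\[
\liminf_{m\to\infty}\frac1m\inf_T\sup_{(g_{ji})}\E(T-\Theta)^2\ge\sum_jw_jU(F_j).
\]
\end{lem}

\begin{proof}
The laws $Q_g$, $g\in F_j$, are linearly independent. To see this, take $g$ maximal in the pointwise order among the functions that occur in a linear relation. With positive probability $E_g$ occurs and none of the other events $E_{g'}$ does, a contradiction. So there are bounded statistics $h_g$ with $\E_{g'}h_g=1\{g=g'\}$ for $g,g'\in F_j$.

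For a probability vector $\pi_j$ on $F_j$, let $U(\pi_j)$ be the infimum of $\sum_g\pi_j(g)\Var_gT$ over the estimators that are unbiased on $F_j$. The variance is convex on this affine set, so $U(F_j)=\sup U(\pi_j)$ by the minimax theorem. Also, $\pi_j'\ge(1-\eps)\pi_j$ implies $U(\pi_j')\ge(1-\eps)U(\pi_j)$. We may thus fix $\pi=(\pi_j)$ with full supports and $U(\pi_j)\ge(1-\eps)U(F_j)$.

Passing to a subsequence, we may assume that $e=T-\Theta$ has mean square at most $Km$ for all parameter values. Let $b(\pi')$ be the mean of $e$ when the $g_{ji}$ are drawn independently from $\pi'_j$. It is a polynomial in $\pi'$, and $|b|\le\sqrt{Km}$. Let $\pi'$ maximize
\[
b(\pi')-L\sqrt m\,|\pi'-\pi|^2
\]
over the product of simplices. Then $|\pi'-\pi|^2\le2\sqrt K/L$. For a large $L$ not depending on $m$, we get $\pi'\ge(1-\eps)\pi$. So $\pi'$ is an interior point, and the derivatives of $b$ at $\pi'$ along the simplices are $O(\sqrt m)$.

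We now work under the prior $\pi'$. By independence of the blocks,
\[
e_{ji}:=\E[e\mid g_{ji},\xi_{ji}]-b(\pi')=T_{ji}(\xi_{ji})-\textstyle\int g_{ji}
\]
for some statistic $T_{ji}$. These are orthogonal projections of $e$, so $\sum_{j,i}\E e_{ji}^2\le\E e^2$. Let $T_j=m_j^{-1}\sum_iT_{ji}$, viewed as a function of a single process. Jensen's inequality gives
\[
\sum_jm_j\sum_{g\in F_j}\pi_j'(g)\,\E_g\big(T_j-\textstyle\int g\big)^2\le\E e^2 .
\]
The bias of $T_j$ at $g$ equals $m_j^{-1}\sum_i(\E[e\mid g_{ji}=g]-b(\pi'))$. This is $m_j^{-1}$ times the derivative of $b$ in the direction $\delta_g-\pi_j'$, so it is $O(m^{-1/2})$. Subtracting a combination of the $h_g$ makes $T_j$ unbiased and changes it by $O(m^{-1/2})$ uniformly. Hence $\E e^2\ge\sum_jm_j\big((1-\eps)^2U(F_j)-o(1)\big)$.
\end{proof}

Let $(x_i,e_i)$ be the points of a unit Poisson process on $\R^k\times[0,\infty)$, and put
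\begin{equation}\label{Z}
Z=\inf\Big\{\sum_i\theta_i\big(\tfrac12|x_i|^2+e_i\big):\ \sum_i\theta_ix_i=0\Big\},\qquad c^*=\E Z,
\end{equation}
where $(\theta_i)$ ranges over finitely supported probability vectors. Let $Z'$ be the least level such that each of the $2^k$ orthants contains an $x_i$ with $|x_i|^2/2+e_i\le Z'$. The origin is in the convex hull of these $x_i$, so $Z\le Z'$. Also $\P(Z'>t)\le2^k\exp(-ct^{(d+1)/2})$. We show in Section~\ref{sec:hull} that $c^*=c_d$.

\begin{lem}\label{lem:caps}
$\gamma(I,\infty)\ge c^*$.
\end{lem}

\begin{proof}
Define the caps $K(u,t)=\{(x,-e):e\ge0,\ |x-u|^2/2+e<t\}$. Fix $H$ and $L>\sqrt{2H}$, and call a cap admissible if $u\in(-L,L)^k$ and $0<t<H$. Let $D$ be the centered cube of half-width $L+\sqrt{2H}+1$, and let $\xi=\{(x_i,-e_i)\}$ have law $Q_0$. Let $W(\xi)$ be the union of the admissible caps that contain no point of $\xi$. Put
\[
\Delta=\#\{z\in\xi:z\in W(\xi\setminus z)\}-\mu(W(\xi)),\qquad
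\Lambda=\#\{z\in\xi\text{ above level }-H\}-H|D|.
\]
The Mecke formula gives $\E[\Lambda\Delta]=\E\mu(W)$. Applied twice (this is the isometry for Poisson Skorohod integrals, as used in \cite{LM}), it gives
\[
\E\Delta^2=\E\mu(W)+\iint\P\big(z'\in W(\xi)\setminus W(\xi\cup z),\ z\in W(\xi)\setminus W(\xi\cup z')\big)\,dz\,dz'.
\]
The double integral vanishes. On the event in question, some empty admissible cap contains both $z$ and $z'$. Lower $t$ until one of them leaves the cap. If both leave at once, shift $u$ slightly. We obtain an empty admissible cap that contains exactly one of them, which contradicts the event.

The $\sigma$-field generated by the events that admissible caps are empty determines the function
\[
u\mapsto\min\big(H,\ \min_i(|x_i-u|^2/2+e_i)\big),\qquad u\in(-L,L)^k.
\]
This function determines $W$, and the count in $\Delta$ is the number of its nonconstant quadratic pieces. So $\Delta$ is measurable for this $\sigma$-field.

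Finitely many admissible caps $K(u_l,t_l)$ are all empty exactly when $E_g$ occurs, where $g(x)=\min(0,\min_l(|x-u_l|^2/2-t_l))$. These events are closed under intersection. Hence $\Delta$ is a limit in $L^2(Q_0)$ of finite combinations $\psi=\sum_ia_i\,dQ_{g_i}/dQ_0$ with $g_i$ of this form. Mollifying the $g_i$ changes $\psi$ arbitrarily little. After mollification, $-H\le g_i\le0$ and $g_i\in\cG(D;I,bI)$ for all large $b$.

Let $T$ be unbiased on $\cG(D;I,bI)$. Then $\E_0T=0$ and $\E_0[T\psi]=\sum_ia_i\int g_i=\E_0[\Lambda\psi]$. Therefore $\Var_0T\ge(\E_0[\Lambda\psi])^2/\E_0\psi^2$. Letting $\psi\to\Delta$, we get
\[
\gamma(I,\infty)\,|D|\ge\E\mu(W)\ge(2L-2\sqrt{2H})^k\int_0^\infty\P\big((0,-s)\text{ lies in an empty cap with }t<H\big)\,ds,
\]
where the last probability refers to the process on the whole half-space.

Finally, $Z$ is the value at $0$ of the convex envelope of the points $(x_i,|x_i|^2/2+e_i)$. If $u$ is a subgradient of the envelope at $0$, then $K(u,Z+|u|^2/2)$ is empty and contains $(0,-s)$ for $0\le s<Z$. Let $L\to\infty$ and then $H\to\infty$.
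\end{proof}

\subsection{From the flat experiment to a curved boundary}\label{sec:cubes}

Fix a smooth $S_0\in\cS_{\rho,r}$ with $\rho>0$. Write $M=\partial S_0$, $A_p=\II_p+I/r$ and $B_p=I/\rho-\II_p$. At $p\in M$ use coordinates $(x,y)\in\R^k\times\R$ with origin $p$ and $y$-axis along $\nu(p)$, and let $Y(p,h)=(-h,h)^d$. For small $h$, the set $S_0$ is given in this cube by $y\le f_0(x)$, with $|\nabla f_0|=O(h)$. For any graph with slope $O(h)$ and bounded curvature, the eigenvalues of minus the Hessian are within $O(h)$ of the principal curvatures.

At almost every $p$ we have $f_0(x)=-\frac12x^\top\II_px+o(|x|^2)$. Let $\eps,\zeta>0$ and let $G$ be a bounded measurable function on $M$. By the Vitali covering theorem and the Lebesgue differentiation theorem, there are finitely many disjoint cubes $Y_j=Y(p_j,h_j)$, with $h_j\le\zeta$ and bases $D_j$, that cover $M$ up to area $\eps$ and satisfy
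\begin{equation}\label{cubes}
|f_0-q_j|\le\zeta h_j^2\text{ on }D_j,\qquad\Big|\sum_jG(p_j)|D_j|-\int_MG\Big|\le\eps,
\end{equation}
where $q_j(x)=-\frac12x^\top\II_{p_j}x$.

Let $\chi_j:D_j\to[0,1]$ be rescaled copies of one smooth cutoff function, with compact support, equal to $1$ on a concentric cube $D_j^\circ$ of volume $(1-\eps)|D_j|$. If $|u|\le2\zeta h_j^2$ and $\|\nabla^2u\|\le C$ on $D_j$, Taylor's formula gives $|\nabla u|\le C'\sqrt\zeta\,h_j$. Hence
\begin{equation}\label{cutoff}
\|\nabla^2(\chi_ju)-\chi_j\nabla^2u\|\le C_\eps\sqrt\zeta .
\end{equation}
We always choose $\zeta$ small after $\eps$ has been fixed.

Say that $S_0$ has \emph{slack} if, for some $\eps_0>0$, \eqref{roll} holds with $1/r-\eps_0$ and $1/\rho-\eps_0$ in place of $1/r$ and $1/\rho$.

\begin{prp}\label{prp:lower}
If $S_0$ has slack, then $\liminf_nn^\tau R_n(\cS_{\rho,r}(S_0,\eta))\ge\Sigma_{\rho,r}(S_0)$ for every $\eta>0$, whether or not the right side is finite.
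\end{prp}

\begin{proof}
Let $\eps<\eps_0/2$, and choose the cubes for $G(p)=\min\{1/\eps,\gamma(A_p-\eps I,B_p-\eps I)\}$. By Lemma~\ref{lem:finite} there are parallelepipeds $P_j$ and finite families $F_j\subset\cG(P_j;A_{p_j}-\eps I,B_{p_j}-\eps I)$ with $U(F_j)\ge(1-\eps)G(p_j)|P_j|$.

Put $\lambda=(1+3\eps)n/\mu(S_0)$ and $t=\lambda^{-1/(d+1)}$. Pack $D_j^\circ$ with $m_j\sim t^{-k}|D_j^\circ|/|P_j|$ disjoint translates $x_{ji}+tP_j$. Given $g_{ji}\in F_j$, define a set $S$ by replacing $f_0$ in each $Y_j$ with
\[
f(x)=f_0(x)-\chi_j(x)\big(f_0(x)-q_j(x)\big)+\sum_it^2g_{ji}\big((x-x_{ji})/t\big).
\]

We check that $S\in\cS_{\rho,r}$ when $\zeta$ is small and $n$ is large. On $D_j^\circ$ we have $(\eps-1/\rho)I\le\nabla^2f\le(1/r-\eps)I$. Elsewhere, by \eqref{cutoff}, $\nabla^2f$ is a convex combination of $\nabla^2f_0$ and $\nabla^2q_j$ up to an error $O(\sqrt\zeta)$. So the principal curvatures of $\partial S$ lie in $[\eps/2-1/r,\,1/\rho-\eps/2]$. Moreover, $\partial S$ is within $O(\zeta)$ of $M$ in position and in normal direction. Hence there is $s>0$, depending only on $S_0$ and $\eps$, with the following property. Within distance $s$ of any $p\in\partial S$, the set $S$ is the region below a graph over the tangent plane whose Hessian lies between $-I/\rho$ and $I/r$. This gives \eqref{roll} for $|z-p|\le s$. For $|z-p|>s$, the inequalities for $S_0$ hold with a margin $\eps_0s^2/2$, which absorbs the perturbation $O(\zeta)$. (The second inequality is trivial for $|z-p|\ge2\rho$.) For small $\zeta$ we also have $S\in\cS_{\rho,r}(S_0,\eta)$ and $\mu(S)\ge(1-\eps)\mu(S_0)$.

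Now observe a Poisson process of intensity $\lambda$ on $S$. Above each tile, the map $(x,y)\mapsto((x-x_{ji})/t,(y-q_j(x))/t^2)$ turns the informative part of the process into a process with law $Q_{g_{ji}}$. The rest of the process is independent and has a fixed law. Also $\mu(S)$ is a known constant plus $\lambda^{-1}\sum_{j,i}\int g_{ji}$. Since $\lambda^{-2}t^{-k}=\lambda^{-\tau}$, Lemma~\ref{lem:compound} shows that every estimator has maximal risk at least
\[
(1-o(1))\,(1-\eps)^2\lambda^{-\tau}\sum_jG(p_j)|D_j| .
\]
The process has at least $n$ points except with exponentially small probability. So the same bound holds for estimators based on $n$ points, which we may assume bounded. Use \eqref{cubes} and let $\eps\to0$. By \eqref{scale}, $G(p)$ increases to $\gamma(A_p,B_p)$.
\end{proof}

\section{Performance analysis for the estimators}\label{sec:upper}

\subsection{The volume missed by the hull}

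The next two lemmas are proved in the Appendix. For a smooth set $S_0$, let $K_\eta=\{z\in S_0:\dist(z,M)\ge\eta\}$.

\begin{lem}\label{lem:graph}
Let $S_0$ be smooth, $0<\alpha<\infty$ and $\eps>0$. For all small $h$, and then all small $\eta$, every $S\in\cS_{0,\alpha}(S_0,\eta)$ has the following properties. It contains $K_\eta$. In each cube $Y(p,h)$ it is given by $y\le f(x)$, where $|f-f_0|\le2\eta$ and $f-\frac12(1/\alpha+\eps)|x|^2$ is concave. If $S\in\cS_{\rho,\alpha}$ for a given $\rho>0$, then $f+\frac12(1/\rho+\eps)|x|^2$ is also convex.
\end{lem}

\begin{lem}\label{lem:entropy}
If $0<\alpha\le1$, $S\in\cS_{0,\alpha}(\delta)$ and $j\ge1$, then
\[
\big(\E_S\,\mu(S\setminus C_\alpha(\cX_n))^j\big)^{1/j}\le C(d,\delta,j)\,(n\alpha^d)^{-2/(d+1)}.
\]
\end{lem}

We also need a sharp bound that is uniform over neighborhoods. The difficulty is that sets close to $S_0$ may be rough at the scale of the cells. A concavity argument shows that roughness cannot increase the missing volume.

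\begin{lem}\label{lem:sharp}
Let $0<\alpha<\infty$, let $S_0$ be smooth and $\alpha$-convex, and let $S_\lambda\in\cS_{0,\alpha}$ tend to $S_0$ in Hausdorff distance as $\lambda\to\infty$. Let $\hat S$ be the hull $C_\alpha$ of a Poisson process of intensity $\lambda$ on $S_\lambda$. For every continuous $w\ge0$,
\[
\limsup_{\lambda\to\infty}\lambda^{2/(d+1)}\,\E\int_{S_\lambda\setminus\hat S}w\le c^*\int_Mw\,\det(\II+I/\alpha)^{1/(d+1)}.
\]
The same holds for a sample of size $n$, with $\lambda=n/\mu(S_\lambda)$.
\end{lem}

\begin{proof}
Fix a small $\eta$. For large $\lambda$, outside an event of exponentially small probability, every ball of radius $\eta$ centered in $S_0$ contains two sample points. We work on this event. On it, Lemma~\ref{lem:graph} applies to $\hat S$ as well as to $S_\lambda$.

By a partition of unity, we may assume that $w$ is supported in a small cube $Y(p,h)$. Let $f$ and $\hat f$ describe $S_\lambda$ and $\hat S$ in this cube. With $a=1/\alpha+\eps$, the functions
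\[
u=\tfrac a2|x|^2-f,\qquad\hat u=\tfrac a2|x|^2-\hat f,\qquad u_0=\tfrac a2|x|^2-f_0
\]
are convex. Write the sample points as $(x_i,f(x_i)-e_i)$. Near $e=0$, the pairs $(x_i,e_i)$ form a Poisson process of intensity $\lambda$ whose law does not depend on $f$. Also $\hat u(x_i)\le u(x_i)+e_i$. For a small $s>0$ and any function $u$, define
\[
\Phi(u,x)=\E\Big[1\wedge\inf\Big\{\sum_i\theta_i\big(u(x_i)+e_i\big)-u(x)\Big\}\Big],
\]
where the infimum is over probability vectors with $\sum\theta_ix_i=x$ that use only points with $|x_i-x|\le s$ and $e_i\le s$. By convexity of $\hat u$, the expectation of $f(x)-\hat f(x)=\hat u(x)-u(x)$ on our event is at most $\Phi(u,x)$.

As an expected infimum of affine functionals, $\Phi(u,x)$ is concave in $u$. It also commutes with translations. Let $\varphi$ be a symmetric mollifier supported in a ball of small radius $\sigma\ge2\eta$. Jensen's inequality gives $\varphi*\Phi(u,\cdot)\le\Phi(\varphi*u,\cdot)$. Let $w_\sigma(x)$ be the maximum of $w(x',y)$ over $|x'-x|\le\sigma$ and $|y-f_0(x')|\le\sigma$. Then $w(x,y)\le(\varphi*w_\sigma)(x)$ on $S_\lambda\setminus\hat S$. Up to an exponentially small term, it follows that
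\begin{equation}\label{jensen}
\E\int_{S_\lambda\setminus\hat S}w\le\int w_\sigma(x)\,\Phi(\varphi*u,x)\,dx .
\end{equation}

As $\lambda\to\infty$ we have $u\to u_0$ uniformly, and hence $\nabla^2(\varphi*u)\to\nabla^2(\varphi*u_0)$ uniformly. Put $A(x)=\nabla^2(\varphi*u_0)(x)+\eps I$. For $s$ small and $\lambda$ large, $\nabla^2(\varphi*u)\le A(x)$ within distance $s$ of $x$. So $\Phi(\varphi*u,x)$ is at most the value of $\Phi$ for a quadratic with Hessian $A(x)$.

By a linear change of variables, that value equals $t^2\,\E[t^{-2}\wedge\tilde Z]$, where $t^{d+1}=\sqrt{\det A(x)}/\lambda$. Here $\tilde Z$ is the infimum \eqref{Z} restricted to a set of points that includes all those with $|x_i|^2/2+e_i\le c/t^2$, for some $c>0$. On the event $\{Z'\le c/t^2\}$ we have $\tilde Z\le Z'$, and $t^{-2}\P(Z'>c/t^2)\to0$. Since $\tilde Z\to Z$, dominated convergence gives $\E[t^{-2}\wedge\tilde Z]\to c^*$, uniformly in $x$.

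The upper limit of $\lambda^{2/(d+1)}$ times \eqref{jensen} is thus at most $c^*\int w_\sigma(\det A)^{1/(d+1)}$. As $\sigma\to0$, $A(x)$ tends boundedly and almost everywhere to $(1/\alpha+2\eps)I-\nabla^2f_0$. Sum over the partition of unity, and let $h\to0$ and $\eps\to0$.

For the last statement, a sample of size $n$ contains a Poisson process of intensity $(1-\eps)n/\mu(S_\lambda)$, except with exponentially small probability.
\end{proof}

\subsection{Unknown radius}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
Let $\alpha\le\min(1,r)$, so that $S$ is $\alpha$-convex. Let $\tilde p=1-\mu(\hat S)/\mu(S)$, with $\hat S$ as in the definition of $V_\alpha$. Then
\[
|V_\alpha/\mu(S)-1|\le2|\hat p-\tilde p|+2\cdot1\{\tilde p>1/2\}.
\]
Given $\hat S$, $\hat p$ is a binomial proportion with mean $\tilde p$, so $\E(\hat p-\tilde p)^4\le C(n^{-2}\E\tilde p^2+n^{-3}\E\tilde p)$. Apply Lemma~\ref{lem:entropy} with $j=1,2$, and with $j=2(d+1)$ to bound $\P(\tilde p>1/2)$. This yields
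\begin{equation}\label{fourth}
\E_S\big(V_\alpha-\mu(S)\big)^4\le C(d,\delta,v)\,\alpha^{-4(d+1)}n^{-2\tau}.
\end{equation}

Let $i_0\ge0$ be the least integer with $2^{-i_0}\le r$. We may assume $n\ge i_0$, since $W_0$ is bounded in terms of $\delta$. Put $e_i=|V_{2^{-i}}-\mu(S)|$. By the definition of $W_i$,
\[
|W_i-\mu(S)|\le\max\big(e_i,\ |W_{i+1}-\mu(S)|-t_i\big).
\]
Iterating, and using $(e-t)_+^2\le e^4/t^2$ together with \eqref{fourth}, we get
\[
\E\big(W_{i_0}-\mu(S)\big)^2\le\E e_{i_0}^2+\sum_{i>i_0}\frac{\E e_i^4}{t_{i-1}^2}\le Cn^{-\tau}\Big(1+\sum_i4^{-i}\Big).
\]
Finally $|W_0-W_{i_0}|\le\sum_{i<i_0}t_i\le Cn^{-\tau/2}$.
\end{proof}

\subsection{The estimator without splitting}\label{sec:hull}

Consider an increasing map $X\mapsto[X]$ on the finite subsets of $S$, with $X\subset[X]\subset S$, such that $[X\cup x]=[X]$ whenever $x\in[X]$. Assume the anti-exchange property
\begin{equation}\label{AE}
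x\ne x',\quad x\notin[X],\quad x'\in[X\cup x]\quad\Longrightarrow\quad x\notin[X\cup x'].
\end{equation}
Call $x\in X$ a vertex if $x\notin[X\setminus x]$. Let $N$ be the number of vertices of the sample, and let $\beta=\mu([\cX_n])/\mu(S)$. In this subsection, a subscript on $\E$ or $\P$ gives the sample size, and $(a)_l$ is the falling factorial.

\begin{lem}\label{lem:identity}
For $0<\eps<1$,
\[
\E_n\Big(\frac{(n+1)\beta}{n+1-N}-1\Big)^2\le\frac{\E_{n+1}(1-\beta)}{(1-\eps)n}+\P_{n+2}(N>\eps n)+2\P_{n+1}(N>\eps n).
\]
\end{lem}

\begin{proof}
By \eqref{AE}, adding a point of $[X]$ to $X$ changes neither the hull nor the set of vertices. So $X_{n+1},\dots,X_{n+l}$ all lie in $[\cX_n]$ if and only if none of them is a vertex of $\cX_{n+l}$, and then the two samples have the same vertices. By symmetry, for any function $\phi$,
\[
\E_n\big[\beta^l\phi(N)\big]=\E_{n+l}\Big[\phi(N)\frac{(n+l-N)_l}{(n+l)_l};\ N\le n\Big].
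\]
Taking $l=1$ and $l=2$, the first two moments of $(n+1)\beta/(n+1-N)$ are
\[
\P_{n+1}(N\le n)\qquad\text{and}\qquad\E_{n+2}\Big[1+\frac N{(n+2)(n+1-N)};\ N\le n\Big].
\]
The fraction is at most $1$ for $N\le n$. Split according to whether $N\le\eps n$, and use $\E_{n+2}N=(n+2)\E_{n+1}(1-\beta)$.
\end{proof}

We use two classical results on the convex hull. Groemer \cite{Gro} showed that $\E_n\beta$ is smallest, among convex bodies, for ellipsoids. For the unit ball, Wieacker's formula (see \cite{Sch}) states that
\begin{equation}\label{wie}
\E_n(1-\beta)\sim d\,c_d\,\omega_d^{2/(d+1)}n^{-2/(d+1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hull}(b)]
The convex hull satisfies \eqref{AE}. By affine invariance and John's theorem, we may assume that $S$ lies between concentric balls of radii $1$ and $d$. If $j$ given sample points are all vertices, they lie outside the hull of the other points. With $j=d+1$, Lemma~\ref{lem:entropy} therefore gives
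\[
\E_n(N)_j\le n^j\,\E_{n-j}(1-\beta)^j\le Cn^{j-2}.
\]
So $\P_n(N>\eps n)=O(n^{-2})=o(n^{-\tau})$ uniformly, for each $\eps>0$. Now apply Lemma~\ref{lem:identity}, Groemer's inequality and \eqref{wie}.
\end{proof}

\begin{proof}[Proof of \eqref{closed} and of $c^*=c_d$]
The unit ball has slack in $\cS_{\rho,\infty}$ for $\rho<1$. Comparing Proposition~\ref{prp:lower} for this ball with Theorem~\ref{thm:hull}(b) gives $\gamma(I,(1/\rho-1)I)\le c_d$. With Lemma~\ref{lem:caps}, we get $c^*\le\gamma(I,\infty)\le c_d$.

Next apply Lemma~\ref{lem:sharp} to the unit ball with $w=1$. Since $C_\alpha(\cX_n)\subset C_\infty(\cX_n)$, \eqref{wie} gives $c_d\le c^*(1+1/\alpha)^{k/(d+1)}$ for every $\alpha$. Hence $c^*=\gamma(I,\infty)=c_d$, and \eqref{scale} yields \eqref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}(a)]
The hull $C_\alpha$ does not satisfy \eqref{AE} in general, so we modify it. Fix a small $\eta$, let $S\in\cS_{0,\alpha}(S_0,\eta)$, and put $[X]=C_\alpha(X\cup K_\eta)$. To prove \eqref{AE}, it suffices to show the following. If an open $\alpha$-ball misses $X\cup K_\eta$ and contains two points $x\ne x'$ of $S$, then another such ball contains exactly one of them.

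Every point of $S_0$ is within $\eta$ of $K_\eta$. So the center of the ball is $p+t_0\nu(p)$ for some $p\in M$, with $|t_0-\alpha|\le\eta$. Let $z_t=p+t\nu(p)$ for $t_0\le t\le\alpha+2\eta$. By \eqref{roll},
\[
|z-z_t|^2\ge t^2+(1-t/r)|z-p|^2\qquad(z\in S_0).
\]
Since $\alpha<r$, any point of $S$ within distance $\alpha$ of some $z_t$ is within $O(\sqrt\eta)$ of $p$. Its distance to $z_t$ is then strictly increasing on the whole range of $t$. Hence $\dist(z_t,X\cup K_\eta)>\alpha$ for $t>t_0$. At $t=\alpha+2\eta$ the ball misses $S$. Stop when the first of $x,x'$ leaves the ball. If both leave at once, move the center slightly in the direction $x-x'$. This gives the required ball.

It is enough to treat a sequence $S_n\to S_0$. As in the proof of Lemma~\ref{lem:sharp}, outside an event of exponentially small probability, Lemma~\ref{lem:graph} gives $K_\eta\subset C_\alpha(\cX_n\setminus X_i)$ for all $i$. Then $\hat V_\alpha$ coincides with the estimator built from $[\,\cdot\,]$. Both are always at most $(n+1)\mu(S_n)$.

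Vertices lie in $S_n\setminus K_\eta$, a set of volume $O(\eta)$. So the two probabilities in Lemma~\ref{lem:identity} are exponentially small for $\eps=C\eta$. Bound the remaining term by Lemma~\ref{lem:sharp} with $w=1$, and let $\eta\to0$.
\end{proof}

\subsection{An efficient estimator under the two-sided condition}

The idea is to cut the boundary into flat experiments. The unknown boundary can be multiplied by a cutoff function, because this operation can be carried out on the data.

\begin{prp}\label{prp:upper}
If $\rho>0$ and $S_0\in\cS_{\rho,r}$, then
\[
\lim_{\eta\to0}\limsup_{n\to\infty}n^\tau R_n\big(\cS_{\rho,r}(S_0,\eta)\big)\le\Sigma_{\rho,r}(S_0).
\]
\end{prp}

\begin{proof}
Choose the cubes of Section~\ref{sec:cubes} for $G(p)=\gamma(A_p+3\eps I,B_p+3\eps I)$, and then take $\eta$ small. Let $S\in\cS_{\rho,r}(S_0,\eta)$. In the first two steps we observe a Poisson process of known intensity $\lambda$ on $S$.

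\emph{Inside the cubes.} Apply Lemma~\ref{lem:graph} with $\alpha=r$, or with $\alpha=1/\eps$ if $r=\infty$. In $Y_j$, the set $S$ is given by $y\le q_j(x)+u_j(x)$, where
\[
|u_j|\le2\zeta h_j^2,\qquad-B_{p_j}-2\eps I\le\nabla^2u_j\le A_{p_j}+2\eps I.
\]
As $A_{p_j},B_{p_j}\ge0$, \eqref{cutoff} shows that $g_j=\chi_ju_j$ belongs to $\cG(D_j;A_{p_j}+3\eps I,B_{p_j}+3\eps I)$.

Take the points $(x,y)$ in $Y_j$ with $y-q_j(x)>-h_j/2$. Keep each one with probability $\chi_j(x)$ and move it to $(x,\chi_j(x)(y-q_j(x)))$. The thinning and the compression cancel, so the result is a Poisson process of intensity $\lambda$ on $\{-\chi_jh_j/2<y\le g_j\}$. Fill the region below it with simulated points, and multiply the last coordinate by $\lambda$. We now have a process with law $Q_{\lambda g_j}$. By the definition of $\gamma$ and \eqref{scale}, there is an unbiased estimator of $\int g_j$ with variance at most
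\[
\lambda^{-\tau}G(p_j)|D_j|+\lambda^{-2}.
\]
These estimators are independent for different $j$.

\emph{The remainder.} Let $\psi_j:\R^d\to[0,1]$ be continuous, supported in $Y_j$, and equal to $\chi_j(x)$ for $|y|\le h_j/2$. Then $\int_S\psi_j$ is a known constant plus $\int g_j$. Put $\phi=1-\sum_j\psi_j$, so that $\int_M\phi^2\le C\eps$.

Split the process into independent halves $\xi_1$ and $\xi_2$. Let $\hat S=C_{\min(r,1)}(\xi_1)$, a subset of $S$. The statistic
\[
\int_{\hat S}\phi+\frac2\lambda\sum_{z\in\xi_2\setminus\hat S}\phi(z)
\]
has conditional mean $\int_S\phi$ given $\xi_1$. Its variance is therefore $2\lambda^{-1}\E\int_{S\setminus\hat S}\phi^2$. By Lemma~\ref{lem:sharp}, this is at most $C\eps\lambda^{-\tau}$, uniformly in $S$, when $\eta$ is small and $\lambda$ is large.

Adding the parts and using the triangle inequality in $L^2$, we obtain an estimator $T_\lambda$ of $\mu(S)$ such that, for large $\lambda$,
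\begin{equation}\label{poisson}
\sup_S\E\big(T_\lambda-\mu(S)\big)^2\le\lambda^{-\tau}\Big(\int_MG+C\sqrt\eps\Big).
\end{equation}

\emph{Fixed sample size.} Put $\lambda=(1-3\eps)n/\mu(S_0)$. For small $\eta$ we have $\lambda\mu(S)\le(1-2\eps)n$. Use $\lfloor\eps n\rfloor$ points to compute $V'=V_{\min(r,1)}$, and let $e=|V'-\mu(S)|$. By \eqref{fourth}, $\E e^4=O(n^{-2\tau})$. Draw a Poisson number with mean $\lambda V'$, and apply $T_\lambda$ to that many of the remaining points (return $0$ if there are too few). Project the result onto $[V'-s_n,V'+s_n]$, where $s_n=n^{-\tau/2}\log n$.

The total variation distance between Poisson laws with means $a$ and $b$ is at most $|\sqrt a-\sqrt b|$. So the input to $T_\lambda$ can be coupled with a Poisson process of intensity $\lambda$ on $S$, with failure probability $\pi_n=O(n^{(1-\tau)/2})=O(n^{-1/(d+1)})$. If the coupling succeeds, the final error is at most $\max(|T_\lambda-\mu(S)|,\,e-s_n)$. If it fails, the error is at most $s_n+e$. The risk therefore exceeds \eqref{poisson} by at most
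\[
s_n^{-2}\,\E e^4+2s_n^2\pi_n+2(\pi_n\E e^4)^{1/2}=o(n^{-\tau}).
\]
Let $\eps\to0$ and use dominated convergence.
\end{proof}

\subsection{Conclusion of the proofs}

The last lemma, proved in the Appendix, removes the slack assumption.

\begin{lem}\label{lem:slack}
If $\rho>0$ and $S_0\in\cS_{\rho,r}$, there are sets $S_t\in\cS_{\rho,r}$ with slack such that $S_t\to S_0$ in Hausdorff distance and $\liminf_{t\to0}\Sigma_{\rho,r}(S_t)\ge\Sigma_{\rho,r}(S_0)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We have already proved \eqref{closed}. For $\rho>0$, combine Proposition~\ref{prp:lower}, Lemma~\ref{lem:slack} and Proposition~\ref{prp:upper}.

Let $\rho=0$. For small $\rho'>0$ we have $S_0\in\cS_{\rho',r}\subset\cS_{0,r}$, and $\Sigma_{\rho',r}(S_0)$ increases to $\Sigma_{0,r}(S_0)$ as $\rho'\to0$. This gives the lower bound. For $\alpha<r$ we have $\cS_{0,r}\subset\cS_{0,\alpha}$, and $\Sigma_{0,\alpha}(S_0)\to\Sigma_{0,r}(S_0)$ as $\alpha\to r$. So Theorem~\ref{thm:hull}(a) gives the upper bound.
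\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(a) Call the supremum $\Psi(\delta)$. A set of diameter less than $\delta$ has a neighborhood of such sets. So Theorem~\ref{thm:local} gives $\liminf_nn^\tau R_n(\cS_{\rho,r}(\delta))\ge\Psi(\delta-)$. With Theorem~\ref{thm:adapt}, this shows that $\Psi$ is finite. A ball of radius larger than $\rho$ shows that $\Psi(\delta)>0$.

For the upper bound, subtract $X_1$ from the other observations. We may then assume that $S$ lies in the compact class $\{S\in\cS_{\rho,r}(\delta):0\in S\}$. By Proposition~\ref{prp:upper}, each member $S_i$ of this class has a neighborhood of some radius $\eta_i$, and an estimator, whose normalized maximal risk there is eventually at most $\Psi(\delta)+\eps$. Finitely many of the neighborhoods of radius $\eta_i/2$ cover the class.

Set aside $\lfloor\eps n\rfloor$ points. Except with exponentially small probability, uniformly in $S$, they are within Hausdorff distance $\min_i\eta_i/4$ of $S$. Choose $i$ such that they are within $3\eta_i/4$ of $S_i$; then $S$ is within $\eta_i$ of $S_i$. Apply the corresponding estimator, truncated to $[0,\omega_d\delta^d]$, to the other points. Letting $\eps\to0$ gives $\limsup_nn^\tau R_n(\cS_{\rho,r}(\delta))\le\Psi(\delta)$. The monotone function $\Psi$ has at most countably many discontinuities.

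(b) The upper bounds follow from Theorem~\ref{thm:hull}(b) and the isodiametric inequality $\mu(S)\le\omega_d(\delta/2)^d$. The lower bounds follow from Theorem~\ref{thm:local}, applied to balls with diameter increasing to $\delta$.
\end{proof}

\section{Discussion}\label{sec:disc}

\noindent{\em The function $\gamma$.}
For finite $B$ we characterize $\gamma(A,B)$ but have no closed form for it. The estimator in Proposition~\ref{prp:upper} is not practical. We have not determined whether the second inequality in \eqref{closed} is strict, that is, whether knowing the inner radius lowers the constant at every set.

\medskip\noindent{\em Other losses.}
The exact constants are for squared error. Their square roots bound the constants for absolute error from above, but we do not claim that those bounds are sharp.

\medskip\noindent{\em Choice of radius.}
Theorem~\ref{thm:adapt} adapts to $r$ in rate only. The estimators that attain the exact constants use the radii.

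\medskip\noindent{\em Rough sets.}
For $\rho=0$ and $r<\infty$, the constant is obtained in neighborhoods of smooth sets. These neighborhoods contain all nearby $r$-convex sets, however rough. The global constant over $\cS_{0,r}(\delta)$, which contains arbitrarily thin sets, remains open.

\appendix
\section{Appendix: additional proofs}

\subsection{Proof of Lemma~\ref{lem:finite}}

One inequality is trivial. For the other, suppose that $\sup_FU(F)<u<\infty$. For each finite $F$ choose $T_F$, unbiased on $F$, with variances at most $u$. For each $g$, the functions $T_F1_{E_g}$ with $F\ni g$ are bounded in $L^2(Q)$. Take an ultrafilter on the finite subfamilies that refines the order filter, and let $T_g$ be the weak limit of these functions along it. Then $\E_gT_g=\int g$, and $\Var_gT_g\le u$ by weak lower semicontinuity. Multiplication by an indicator is weakly continuous, so $T_g=T_{g'}$ almost everywhere on $E_g\cap E_{g'}$.

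Choose a countable family $(g_i)$ that maximizes $Q(\bigcup_iE_{g_i})$. Every $E_g$ is contained in this union up to a null set. Define $T=T_{g_i}$ on $E_{g_i}\setminus\bigcup_{l<i}E_{g_l}$, and $T=0$ elsewhere. Then $T=T_g$ almost surely under $Q_g$, for every $g$. \qed

\subsection{Proof of Lemma~\ref{lem:graph}}

Let $S_0\in\cS_{\rho_0,r_0}$, with $r_0$ finite. The complement of $S$ is a union of open balls $B(z,\alpha)$, and each of them satisfies $\dist(z,S_0)\ge\alpha-\eta$. So a point of $S_0$ in such a ball is at distance less than $\eta$ from $M$. Hence $K_\eta\subset S$.

Suppose that $B(z,\alpha)$ meets $Y(p,h)$. Then $|z-p|\le\alpha+\sqrt d\,h$. Since $B(z,\alpha-\eta)$ misses the inner ball of $S_0$ at $p$, we also have $|z-p+\rho_0\nu(p)|\ge\alpha+\rho_0-\eta$. Together these force $z=p+\alpha\nu(p)+O(\sqrt{h+\eta})$. So the part of the cube outside the ball is $\{y\le b(x)\}$, where $b$ is smooth on the base and $\nabla^2b\le(1/\alpha+\eps)I$. Let $f$ be the infimum of these functions $b$. It has the stated concavity. The bound $|f-f_0|\le2\eta$ holds because $S$ contains $K_\eta$ and lies within distance $\eta$ of $S_0$.

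If $S\in\cS_{\rho,\alpha}$, then $S$ is a union of closed $\rho$-balls, all of which miss $B(p+r_0\nu(p),r_0-\eta)$. The same argument shows that $f$ is a supremum of functions with Hessian at least $-(1/\rho+\eps)I$. \qed

\subsection{Proof of Lemma~\ref{lem:entropy}}

We use Bronshtein's entropy bound, in the form of \cite[Corollary 8.4.2]{Dud}. For $0<\eps\le1$, the convex subsets of a fixed cube in $\R^d$ are covered by at most $\exp(C\eps^{-k/2})$ brackets $[L,L']$ with $\mu(L'\setminus L)\le\eps$.

The lemma is trivial if $n\alpha^d<1$. Otherwise, cover $S$ by at most $C\alpha^{-d}$ cubes of side $c\alpha$, where $c=c(d)$ is small. Fix one such cube $Y$, with the origin at its center. An $\alpha$-ball that meets $Y$ without containing it has its center $z$ at distance $\alpha(1+O(c))$ from the origin. Sort these balls into $2d$ groups, according to the position and sign of the coordinate of $z$ that is largest in absolute value.

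For the group in which this coordinate is the last one and is positive, the part of $Y$ outside a ball is $\{y\le b(x)\}$ with $\nabla^2b\le(C/\alpha)I$. The volume-preserving map $(x,y)\mapsto(x,y-C|x|^2/(2\alpha))$ makes all the sets $\{y\le b(x)\}$ convex, and hence also their intersection. The other groups are similar. So the trace on $Y$ of any $\alpha$-convex set is the intersection of $Y$ with the images of $2d$ convex sets of size $O(\alpha)$ under fixed volume-preserving maps. For $\eps\le\alpha^d$, these traces are therefore covered by $J\le\exp(C(\alpha^d/\eps)^{k/2})$ brackets of size $\eps$.

Let $\hat S=C_\alpha(\cX_n)$, and let $[L,L']$ be a bracket containing $\hat S\cap Y$. Then $(S\cap Y)\setminus L'$ contains no sample point, and its volume is at least $\mu((S\cap Y)\setminus\hat S)-\eps$. A union bound over the brackets gives
\[
\P\big(\mu((S\cap Y)\setminus\hat S)>\eps+t\big)\le Je^{-nt/\mu(S)}.
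\]
So this volume has $L^j$ norm at most $\eps+C(1+\log J)/n$. Take $\eps=\alpha^d(n\alpha^d)^{-2/(d+1)}$, which makes the bound $O(\eps)$, and sum over the cubes. \qed

\subsection{Proof of Lemma~\ref{lem:slack}}

If $r<\infty$, take $S_t=(1+t)S_0$, which has slack. At corresponding points, the pair $(A,B)$ becomes
\[
(1+t)^{-1}(A+tI/r,\ B+tI/\rho).
\]
By \eqref{scale} and monotonicity, the value of $\gamma$ at this pair is at least $(1+t)^{-1}\gamma(A,B)$. The claim follows.

If $r=\infty$, put the origin in the interior of $S_0$, and let $\Phi$ be the square of the gauge of $S_0$. This function is convex, homogeneous of degree $2$ and of class $C^{1,1}$. Let
\[
S_t=(1+\sqrt t)\,\{z:\Phi(z)+t|z|^2\le1\}.
\]
Strong convexity gives slack in the first inequality of \eqref{roll}. The Hessian of $\Phi$ is constant on rays. So at boundary points on the same ray, the ordered principal curvatures satisfy
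\[
\kappa_i(S_t)=\frac{\kappa_i(S_0)+O(t)}{1+\sqrt t},
\]
uniformly almost everywhere. For small $t$ they are thus at most $1/\rho'$, for some $\rho'=\rho'(t)>\rho$. The support function of $S_t$ is $C^{1,1}$ away from the origin, with radii of curvature at least $\rho'$, so it stays convex after subtracting $\rho'|\cdot|$. Hence a ball of radius $\rho'$ rolls inside $S_t$, and $S_t$ has slack.

At a point where $\II>0$, the pair $(A,B)$ for $S_t$, written in principal axes, is at least $(1-o(1))(A+c\sqrt tI,\,B+c\sqrt tI)$ for some $c>0$. So the lower limit of its $\gamma$-value is at least $\gamma(A,B)$. Where $\II$ is singular, $\gamma(A,B)=0$ by \eqref{closed}. Fatou's lemma completes the proof. \qed

\end{document}
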